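\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\A{{\cal A}}
\def\H{{\cal H}}
\def\M{{\cal M}}
\def\B{{\cal B}}
\def\I{{\cal I}}
\def\Ord{{\cal O}}
\def\Tr{{\rm Tr}\,}
\def\P{{\rm P}}
\def\NP{{\rm NP}}
\def\MSbar{{\overline{\rm MS}}}
\def\DRbar{{\overline{\rm DR}}}
\def\spa#1.#2{\langle#1\,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf All-Loop Supersymmetry Identities, Finite Remainders\\[3pt]
and the Four-Dimensional Helicity Scheme}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The four-dimensional helicity (FDH) scheme is known to respect the on-shell Ward identities of $N=1$ super-Yang-Mills theory for four-point amplitudes through two loops. We determine what happens at every loop order. The infrared-subtracted amplitudes obey all the identities, for any number of gluons and gluinos and at full color, once each external gluino is multiplied by a universal finite factor $z$. In particular, the all-plus and single-minus gluon remainders vanish to all orders, in both the FDH and the 't~Hooft-Veltman schemes. The derivation embeds the theory in a completely Higgsed supersymmetric model and then continues the number of Higgs sectors to zero. The subtraction is essential: the unsubtracted all-plus four-gluon FDH amplitude violates supersymmetry at every loop order $L\ge3$, through a pole of order $2L-5$ whose coefficient we compute. Finally, we give an all-order formula for $z$ and evaluate it through three loops. The same value follows from an independent Ward identity between the Higgs-gluon and Higgs-bottom form factors.
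\end{abstract}

\section{Introduction}

A regulator that breaks a symmetry of the Lagrangian need not break it in the quantities one finally extracts. For supersymmetry this distinction matters, because multi-loop amplitudes are almost always computed in a variant of dimensional regularization. The 't~Hooft-Veltman (HV) scheme~\cite{HV} gives the gluon and gluino different numbers of states. Dimensional reduction~\cite{DR} and the four-dimensional helicity (FDH) scheme~\cite{BK,BDDW} equalize these numbers, but their Dirac algebra lacks the Fierz identity needed for invariance of the action~\cite{Fierz}. Whether the supersymmetry Ward identities (SWI) for the $S$-matrix~\cite{SWI} survive has therefore been examined one loop order at a time.

The one-loop four-point identities were checked by Kunszt, Signer and Tr\'ocs\'anyi~\cite{KST}. Bern, De~Freitas, Dixon and Wong~\cite{BDDW} extended the FDH rules to two loops and showed that the $\pm$+++ gluon amplitudes of $N=1$ super-Yang-Mills theory vanish there as $\e\to0$. They noticed that the ++++ amplitude is nonzero at $\Ord(\e)$, and left open whether this would spoil the identities at three loops. The two-loop four-point identities with external gluinos were later verified for the finite remainders~\cite{BDD,DB}. To our knowledge, these remain the highest-order results for $N=1$ scattering amplitudes.

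More is known in the ultraviolet. The two-loop coupling shift of ref.~\cite{BDDW} has been superseded by a three-loop one that includes evanescent couplings~\cite{HJKMS}. The supersymmetry of the renormalization constants has been studied at three and four loops~\cite{HMS,CM}. These results do not control infrared poles. In non-supersymmetric theories the FDH scheme requires separate renormalization of its evanescent couplings~\cite{Kilgore}. When this is done, its infrared-subtracted amplitudes agree with the HV ones~\cite{GSS}.

In this paper we settle the question for on-shell amplitudes at all loop orders. Let $\H$ be the minimally subtracted finite remainder of an $n$-point amplitude in pure $N=1$ super-Yang-Mills theory with gauge group $SU(N_c)$. Let $N_\lambda$ be its number of external gluinos, and set $a=N_c\alpha_{\MSbar}/(4\pi)$. We obtain three results.
\begin{enumerate}
\item There is a single power series $z(a)$ such that $z^{N_\lambda}\H$ obeys every SWI, at all loop orders and multiplicities.
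\item The unsubtracted FDH amplitudes do not obey the SWI beyond two loops. The $L$-loop ++++ amplitude has a pole $1/\e^{2L-5}$ for every $L\geq3$.
\item The factor $z$ is fixed to all orders by the gluon and gluino collinear anomalous dimensions. Through three loops,
\begin{equation}
\ln z^2=\frac23\,a+\Bigl(\frac{35}{18}-\frac43\zeta_2\Bigr)a^2
+\Bigl(\frac{182}{81}-\frac{292}{27}\zeta_2+\frac{88}{15}\zeta_2^2\Bigr)a^3+\Ord(a^4)\,.
\label{zresult}
\end{equation}
\end{enumerate}
The first term of eq.~(\ref{zresult}) is the one-loop scheme shift of ref.~\cite{KST}.

We use three published all-order results: the factorization of massless infrared poles, the renormalizability of supersymmetric gauge theories, and the factorization of high-energy amplitudes in a Higgs phase. Each is stated where it is needed, and our derivation holds at their level of rigor.

Some of the ideas have been used before. Scalar expectation values serve as an infrared regulator in $N=4$ theory~\cite{AHPS}. Pure $N=1$ theory is known to recover supersymmetry from a gauge-invariant ultraviolet regulator once the gluino is massless~\cite{CV}. The difficulty here is that the pure theory has no scalars with which to remove its infrared divergences. We add them, and then eliminate them with a replica argument.

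The sections are arranged as follows. Section~\ref{SWISection} fixes the identities and the definition of the remainder. The Higgsed model is constructed in section~\ref{RegulatorSection}, and the all-loop identities are derived from it in section~\ref{AllLoopSection}. Section~\ref{ViolationSection} treats the unsubtracted amplitudes. In section~\ref{ShiftSection} we compute $z$ and test it against known form factors.

\section{Ward identities and finite remainders}
\label{SWISection}

\subsection{The identities}

All legs are outgoing, and we consider $n\ge4$ particles at generic, fixed-angle kinematics. The supercharge, contracted with the spinors of a null vector $p$, acts on a massless gluon $g$ and gluino $\lambda$ of momentum $k$ by
\begin{equation}
[Q,g^\pm]=\mp\Gamma^\pm\lambda^\pm,\qquad
[Q,\lambda^\pm]=\mp\Gamma^\mp g^\pm,\qquad
\Gamma^+=\bar\theta\,[p\,k],\quad \Gamma^-=\theta\,\spa{p}.{k}\,,
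\label{Qaction}
\end{equation}
where $\theta$ and $\bar\theta$ are Grassmann parameters. We regard the $n$-point amplitudes as the components of one vector $\A$, labeled by the species, helicity and color of each leg. Let $q_i$ be the operator that performs the substitution~(\ref{Qaction}) on leg $i$. It does not act on color. The complete set of SWI is
\begin{equation}
\sum_{i=1}^n q_i\,\A=0\,.
\label{SWI}
\end{equation}
Two consequences will be used below:
\begin{align}
\A(1_g^\pm,2_g^+,\ldots,n_g^+)&=0\,,\label{Vanish}\\
\A(1_g^-,2_\lambda^-,3_\lambda^+,4_g^+)&=\frac{\spa1.3}{\spa1.2}\,\A(1_g^-,2_g^-,3_g^+,4_g^+)\,.
\label{FourPoint}
\end{align}

\subsection{Schemes and infrared subtraction}
\label{SchemeSubsection}

Loop momenta have $D=4-2\e$ components and external states are four-dimensional. An internal gluon has $D_s=D+N_\e$ components. The HV scheme has $N_\e=0$ and the FDH scheme has $N_\e=2\e$. The extra components are $N_\e$ adjoint scalars, with Yukawa and quartic couplings that are called evanescent. Following ref.~\cite{GSS}, we renormalize all couplings by minimal subtraction with $N_\e$ treated as an independent parameter. The gauge coupling is then the usual $\MSbar$ one. The original FDH rules~\cite{BDDW} have a single bare coupling, and we return to them in section~\ref{ViolationSection}.

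Our first input is the factorization of infrared poles~\cite{IR,GSS}. The renormalized amplitude has the form
\begin{equation}
\A(N_\e,\e)={\bf Z}(N_\e,\e)\,\H(N_\e,\e)\,,
\label{ZH}
\end{equation}
where ${\bf Z}-1$ consists of pure poles and $\H$ is finite as $\e\to0$. At $\e=N_\e=0$ the remainder obeys
\begin{equation}
\frac{d\H}{d\ln\mu}=\Bigl[{\bf\Gamma}_{\rm s}+(n-N_\lambda)\gamma_g+N_\lambda\gamma_\lambda\Bigr]\H\,.
\label{RG}
\end{equation}
The color matrix ${\bf\Gamma}_{\rm s}$ depends on the momenta and color representations of the legs, but not on their spins. The collinear anomalous dimensions $\gamma_g$ and $\gamma_\lambda$ are functions of $a$ alone. We do not need the explicit form of ${\bf\Gamma}_{\rm s}$ beyond one loop.

At each loop order $\H(N_\e,\e)$ is a polynomial in $N_\e$, and the scalars drop out at $N_\e=0$. Therefore
\begin{equation}
\lim_{\e\to0}\H(2\e,\e)=\H(0,0)\equiv\H\,,
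\label{Hdef}
\end{equation}
for any values of the renormalized evanescent couplings~\cite{GSS}. Prescriptions for the spinor algebra with several gluino lines differ by evanescent structures, which also drop out of this limit~\cite{DB}. It is thus enough to study $\H$ in the HV scheme.

\section{A supersymmetric infrared regulator}
\label{RegulatorSection}

\subsection{Lagrangian}
\label{LagrangianSubsection}

Consider an $N=1$ theory with gauge group $SU(N_c)\times U(1)$, gauge couplings $g$ and $e$, and $K\geq2$ copies of a Higgs sector. Copy $r$ consists of three $N_c\times N_c$ matrices of chiral superfields, $Q_r$, $\tilde Q_r$ and $X_r$. The field $Q_r$ has one fundamental color index, one flavor index and unit $U(1)$ charge. The field $\tilde Q_r$ is in the conjugate representation, and $X_r$ is a gauge singlet with two flavor indices. For $r\ge2$ we include another singlet matrix $Y_r$. The superpotential is
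\begin{equation}
W=y\sum_{r=1}^K\Tr X_r\tilde Q_rQ_r-y\,v^2\,\Tr X_1
+m\sum_{r=2}^K\Tr\bigl(\tilde Q_rQ_r+X_rY_r\bigr)\,,
\label{W}
\end{equation}
with real parameters. All $F$ and $D$ terms vanish at $Q_1=\tilde Q_1=v\,{\bf 1}$, with the other fields zero. We expand around this vacuum.

The gauge group is completely broken. Of the $2N_c^2$ chiral multiplets in $Q_1$ and $\tilde Q_1$, half are absorbed by the vector multiplets. The other half pair with $X_1$ and acquire a mass of order $yv$. All fields with $r\ge2$ have mass $m$. We fix the ratios $e/g$, $y/g$ and $m/(gv)$, independently of $K$, so that no mass is as large as twice another. Every particle is then massive and stable, and the perturbative $S$-matrix exists in four dimensions.

The vacuum preserves the following symmetries.
\begin{itemize}
\item The diagonal subgroup $SU(N_c)_{\rm d}$ of color and the flavor group of the first copy. The broken $SU(N_c)$ gauge bosons form its adjoint representation.
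\item A separate flavor group $U(N_c)$ for each copy with $r\geq2$.
\item Parity, and charge conjugation. The latter acts as $V\to-V^T$ on the vector superfields, and as $Q_r\leftrightarrow\tilde Q_r^T$, $X_r\to X_r^T$, $Y_r\to Y_r^T$.
\item An $R$ symmetry of perturbation theory. The charges are $0$ for $Q_1,\tilde Q_1$ and $2$ for $X_1$. For $r\geq2$ they are $1$ for $Q_r,\tilde Q_r$, $0$ for $X_r$ and $2$ for $Y_r$.
\end{itemize}
At $v=m=0$ the fields $Y_r$ are free and the $K$ copies are interchangeable. The parameters that single out the first copy are all dimensionful.

\subsection{Renormalization and the number of copies}
\label{CopiesSubsection}

We regulate the ultraviolet divergences in the HV scheme, with the consistent definition of $\gamma_5$~\cite{HV,BM}. The gauge interactions are vector-like, so the regulator preserves gauge invariance. It also preserves flavor, parity and charge conjugation. It breaks supersymmetry and the $R$ symmetry.

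Our second input is that these breakings can be removed. In a renormalizable $N=1$ theory without a gauge anomaly, local counterterms can be chosen at each order so that the Slavnov-Taylor identity for gauge symmetry and supersymmetry holds. This includes theories with $U(1)$ factors and with spontaneously broken gauge symmetry~\cite{Algebraic}. When all particles are massive, LSZ reduction of this identity yields a supercharge that commutes with the $S$-matrix on physical states~\cite{Rupp}. We include these counterterms, together with those that restore the $R$ symmetry. The counterterms of dimension four may be taken independent of $v$ and $m$.

The pure gauge sector needs no finite counterterm of dimension four. Its only parity-even, gauge-invariant operators are the kinetic terms, and their coefficients can be absorbed in the normalization of the couplings and fields. We may therefore keep $g$ equal to the $\MSbar$ coupling, and let the finite counterterms adjust the Yukawa and quartic interactions.

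Now set $v=m=0$. In any diagram, each closed loop of the copy index gives a factor of $K$. By induction on the loop order, the counterterms can also be chosen polynomial in $K$. Indeed, the flavor symmetries allow a dimension-four term to contain at most two copy labels, and the resulting structures are independent for $K\geq2$. If the lower-order counterterms are polynomial in $K$, so are the coefficients of these structures in the divergences and in the breaking terms at the next order. The new counterterms solve linear equations with these sources. The equations themselves come from the classical symmetry transformations, and their coefficients do not involve $K$.

Let $\H_K$ be the finite remainder of this massless theory, with only $SU(N_c)$ gluons and gluinos as external legs. At each order it is a polynomial in $K$. Every diagram containing a matter line has at least one closed copy loop. The $U(1)$ multiplet couples only to matter, and any gauge-sector counterterm absent from the pure theory is generated by matter loops. Thus
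\begin{equation}
\H_K\big|_{K=0}=\H\,.
\label{Kzero}
\end{equation}
In particular, all dependence on $e$, $y$ and the treatment of $\gamma_5$ disappears at $K=0$.

\subsection{High-energy limit}
\label{HighEnergySubsection}

Our third input is the factorization of amplitudes in a spontaneously broken gauge theory~\cite{Sen,CFKM}. When all invariants $s_{ij}$ are large compared with the masses, the amplitude takes the form
\begin{equation}
\M=\Bigl[\prod_{i=1}^nJ_i(E_i)\Bigr]\,{\bf S}\;\H_K+\hbox{power corrections}\,,
\label{Factorization}
\end{equation}
to all orders in the couplings. The three factors have the following properties.
\begin{itemize}
\item The hard coefficient $\H_K$ is the minimally subtracted on-shell amplitude of the unbroken, massless theory. It is independent of the masses.
\item The soft function ${\bf S}$ is a vacuum matrix element of Wilson lines. It depends on the masses and on the directions and gauge representations of the legs, but not on their spins. It is the identity at lowest order, and so is invertible.
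\item The collinear function $J_i$ is the matrix element of one Wilson-line-dressed field between the vacuum and particle $i$. It depends on the masses and on the energy $E_i$, but not on the process.
\end{itemize}
In general $J_i$ is a matrix, since several fields can create the same particle. For the states we need, the symmetries of section~\ref{LagrangianSubsection} reduce it to a number.

We denote by $g^\pm$ the transverse polarizations of the massive vector bosons in the adjoint of $SU(N_c)_{\rm d}$. We denote by $\lambda^\pm$ their superpartners of helicity $\pm\frac12$. A collinear function is invariant under rotations about the direction of motion, including rotations of the extra dimensions. It therefore preserves helicity, and does not couple to evanescent structures. Only the $SU(N_c)$ gauge field can create $g^\pm$.

For $\lambda^\pm$, the flavor symmetries leave as candidates the gluino field and the fermions in $Q_1$, $\tilde Q_1$ and $X_1$. The fermions in $Q_1$ and $\tilde Q_1$ have the opposite $R$ charge to the gluino. The fermion in $X_1$ has the opposite behavior under charge conjugation. Hence only the gluino field contributes. The regulator cannot evade this selection rule. Any breaking of $R$ symmetry that it leaves in a collinear operator is a mass-independent finite renormalization. Such a renormalization respects the gauge symmetry, and cannot mix the gluino with matter fields.

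Finally, the adjoint of $SU(N_c)_{\rm d}$ is irreducible, so $J_i$ is proportional to the identity in color. Parity equates the two helicities. We are left with two functions, $J_g(E)$ and $J_\lambda(E)$, both equal to one at lowest order. Since gluons and gluinos are in the same representation, all components of $\H_K$ are multiplied by the same matrix ${\bf S}$.

\section{All-loop supersymmetry identities}
\label{AllLoopSection}

\subsection{Derivation}

The amplitudes $\M$ obey the exact Ward identities for massive multiplets~\cite{MassiveSWI}. On a particle of mass $M$ and energy $E\gg M$, half of the supercharge components have matrix elements of order $\sqrt E$. They act on $g^\pm$ and $\lambda^\pm$ as in eq.~(\ref{Qaction}). The other components have matrix elements of order $M/\sqrt E$, and can produce longitudinal and scalar states. By factorization, no amplitude grows faster than $E^{4-n}$ times logarithms, so these terms are power suppressed.

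Take $v\to0$ with $m/v$ fixed. At each loop order the leading term of eq.~(\ref{Factorization}) is a polynomial in $\ln v$. A polynomial in $\ln v$ that tends to zero vanishes identically, so the leading term satisfies the massless identity by itself:
\begin{equation}
\sum_iq_i\,\Bigl[\prod_jJ_j(E_j)\Bigr]{\bf S}\,\H_K=0\,.
\end{equation}
The matrix ${\bf S}$ acts only on color. It commutes with the $q_i$ and the $J_j$, and can be divided out. We also divide by $\prod_jJ_g(E_j)$, which is common to all components. With $z_K(E)\equiv J_\lambda(E)/J_g(E)$, this gives
\begin{equation}
\sum_iq_i\,\Bigl[\prod_{j\,\in\,{\rm gluinos}}z_K(E_j)\Bigr]\H_K=0\,.
\label{SWIK}
\end{equation}

So far $z_K$ might depend on the energy and the masses. To exclude this, take the component~(\ref{FourPoint}) of eq.~(\ref{SWIK}):
\begin{equation}
z_K(E_2)\,z_K(E_3)\,\H_K(1_g^-,2_\lambda^-,3_\lambda^+,4_g^+)
=\frac{\spa1.3}{\spa1.2}\,\H_K(1_g^-,2_g^-,3_g^+,4_g^+)\,.
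\label{zfix}
\end{equation}
Both remainders are nonzero at tree level. After contracting with a fixed color tensor, we can solve for $z_K(E_2)z_K(E_3)$ as a power series. The solution is Lorentz invariant and independent of the masses. A change of frame can vary $E_2$ at fixed $E_3$, so $z_K$ is independent of the energy. It is then a function of the dimensionless couplings only.

Equation~(\ref{zfix}) also shows that the coefficients of $z_K^2$ are polynomials in $K$. The same is true of its square root $z_K=1+\Ord(g^2)$. At every loop order, therefore, the left-hand side of eq.~(\ref{SWIK}) is a polynomial in $K$ that vanishes for all integers $K\geq2$. It must also vanish at $K=0$. Using eq.~(\ref{Kzero}), and writing $z(a)$ for the value of $z_K$ at $K=0$, we arrive at
\begin{equation}
\boxed{\;\sum_{i=1}^nq_i\;z(a)^{N_\lambda}\,\H=0\;}
\label{Main}
\end{equation}
for all $n$, all external states and all loop orders.

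The factor $z$ drops out of the identities~(\ref{Vanish}), which become
\begin{equation}
\H(1_g^\pm,2_g^+,\ldots,n_g^+)=0\,.
\label{HVanish}
\end{equation}
By eq.~(\ref{Hdef}), eqs.~(\ref{Main}) and (\ref{HVanish}) hold in both the FDH and the HV schemes. No Fierz identity in $D$ dimensions has been used.

\subsection{Other subtractions and matter fields}
\label{OtherSubsection}

One may prefer to put finite terms in ${\bf Z}$, or to set $N_\e=2\e$ before subtracting. Such a change multiplies $\H$ by a spin-independent color matrix and by one factor for each leg, and may redefine the coupling. Equation~(\ref{HVanish}) is unaffected, and eq.~(\ref{Main}) holds with a different series $z$. The checks of refs.~\cite{BDD,DB} correspond to $z=1$ through two loops in the FDH subtraction used there.

Equation~(\ref{HVanish}) also extends to the two theories with matter considered in ref.~\cite{BDDW}. These are super-QCD, and the theory with an adjoint multiplet $\Phi$ and superpotential proportional to $\Tr\Phi^3$. Add the matter fields to the model of section~\ref{RegulatorSection}, neutral under the $U(1)$ and with a supersymmetric mass $m$. The vacuum, the mass gap and the polynomial dependence on $K$ are unchanged. The $R$ symmetry was needed only for external gluinos, so it plays no role in eq.~(\ref{HVanish}). The all-plus and single-minus remainders of these theories therefore vanish to all orders. Here the Yukawa and quartic couplings must include the finite counterterms required by the Slavnov-Taylor identity.

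\section{Unsubtracted amplitudes beyond two loops}
\label{ViolationSection}

Equation~(\ref{HVanish}) says that $\H(2\e,\e)$ is $\Ord(\e)$. The amplitude itself is ${\bf Z}\H$, so it need not vanish. We now show that it does not, for the ++++ configuration in the pure theory. A superscript $(L)$ denotes the $L$-loop term, including its powers of the coupling.

\subsection{The two-loop amplitude}

The tree amplitude vanishes. The one-loop amplitude is proportional to $D_s-4$, so in the FDH scheme it vanishes for all $\e$. The two-loop amplitude was found for all $\e$ in section~7.1 of ref.~\cite{BDDW}. With the evanescent couplings equal to the gauge coupling, that result reads
\begin{equation}
\A^{(2)}=-3\e\,(1+2\e)\,(4\pi)^2\,g^6\,\rho\;\B(\e)\,,\qquad
\rho=i\,\frac{[1\,2][3\,4]}{\spa1.2\spa3.4}\,,
\label{TwoLoop}
\end{equation}
where
\begin{equation}
\B(\e)=s_{12}\Bigl[C^\P_{1234}\I^\P_{1234}+C^\P_{3421}\I^\P_{3421}
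+C^\NP_{1234}\I^\NP_{1234}+C^\NP_{3421}\I^\NP_{3421}\Bigr]+{\rm cyclic}(2,3,4)\,.
\end{equation}
Here $\I^\P$ and $\I^\NP$ are the scalar planar and non-planar double boxes in $6-2\e$ dimensions, with the indicated ordering of legs. The color factors $C^\P$ and $C^\NP$ are those of the corresponding cubic graphs, normalized as in ref.~\cite{BDDW}. Both integrals are finite at $\e=0$.

The quantity $\B(0)$ is not zero. Up to an overall sign, the coefficient of $N_c^2\,\Tr(T^{a_1}T^{a_2}T^{a_3}T^{a_4})$ in it is
\begin{equation}
s_{12}\,\I^\P_{1234}+s_{23}\,\I^\P_{2341}\,.
\end{equation}
For $s_{12},s_{23}<0$ the two integrals have the same prefactor and positive Feynman-parameter integrands, so the terms cannot cancel. By analyticity the sum is nonzero at generic physical kinematics as well.

\subsection{Three and more loops}

Since $\A^{(0)}=\A^{(1)}=0$ exactly, eq.~(\ref{ZH}) gives $\H^{(0)}=\H^{(1)}=0$ and $\H^{(2)}=\A^{(2)}$. At three loops,
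\begin{equation}
\A^{(3)}={\bf Z}^{(1)}\A^{(2)}+\H^{(3)}={\bf Z}^{(1)}\A^{(2)}+\Ord(\e)\,,
\label{ThreeLoop}
\end{equation}
where the last step is eq.~(\ref{HVanish}). For four gluons the one-loop factor is~\cite{IR}
\begin{equation}
{\bf Z}^{(1)}=-\frac{4a}{\e^2}+\frac{a}{\e}\biggl[\frac{2}{N_c}\sum_{i<j}{\bf T}_i\cdot{\bf T}_j\,
\ln\frac{\mu^2}{-s_{ij}}-6\biggr]+\Ord(\e^0)\,,
\end{equation}
with ${\bf T}_i^2=N_c$. Equation~(\ref{ThreeLoop}) determines the renormalized three-loop amplitude through its finite part. Its pole is
\begin{equation}
\A^{(3)}(1^+,2^+,3^+,4^+)=\frac{12}{\e}\,N_c\,g^8\,\rho\;\B(0)+\Ord(\e^0)\,.
\label{Pole}
\end{equation}
Thus the $\Ord(\e)$ term found in ref.~\cite{BDDW} is not canceled at the next order.

To treat all orders, assign the degree $p-2\ell$ to a term $a^\ell/\e^p$, counting powers of $a$ relative to tree level. The terms in ${\bf Z}$ have degree at most zero. Those of degree zero sum to $\exp(-4a/\e^2)$, because the $\ell$-loop term of $\ln{\bf Z}$ has poles of order at most $\ell+1$. The leading term of $\H^{(2)}$ has degree $-5$. Every $\H^{(j)}$ with $j\ge3$ is finite, and so has degree at most $-6$. The terms of degree $-5$ in ${\bf Z}\H$ therefore give, for every $L\geq3$,
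\begin{equation}
\A^{(L)}(1^+,2^+,3^+,4^+)=-\frac{3\,(-4a)^{L-2}}{(L-2)!}\,
\frac{(4\pi)^2g^6\rho\;\B(0)}{\e^{2L-5}}\,\bigl[1+\Ord(\e)\bigr]\,.
\label{AllPole}
\end{equation}

The same leading pole appears in the bare amplitude computed with the single-coupling rules of ref.~\cite{BDDW}. To obtain that amplitude, express each renormalized coupling, including the evanescent ones, in terms of the common bare coupling. Each additional power of the coupling brings at most one power of $1/\e$, so these corrections lower the degree. Moreover, for arbitrary evanescent couplings $\H^{(1)}$ remains zero, and $\H^{(2)}$ remains $\Ord(\e)$ by eqs.~(\ref{Hdef}) and (\ref{HVanish}). No new term of degree $-5$ or higher can arise.

\section{The gluino shift}
\label{ShiftSection}

\subsection{Three-loop value}

Equation~(\ref{Main}) holds for every $\mu$. Differentiate its four-point component~(\ref{zfix}), at $K=0$, using eq.~(\ref{RG}). The matrix ${\bf\Gamma}_{\rm s}$ cancels between the two sides, leaving $d\ln z/d\ln\mu=\gamma_g-\gamma_\lambda$. With $\beta(a)\equiv da/d\ln\mu^2$ and $z(0)=1$, we find the all-order formula
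\begin{equation}
\ln z^2(a)=-\int_0^ada'\;\frac{\gamma_\lambda(a')-\gamma_g(a')}{\beta(a')}\,.
\label{zformula}
\end{equation}
The integral converges because $\gamma_\lambda=\gamma_g=-3a$ at one loop. The $L$-loop term of $z$ follows from the $(L+1)$-loop anomalous dimensions.

The required quantities are known in QCD through four loops~\cite{Collinear,Beta4}, and are collected in sections~III and IV of ref.~\cite{Hbb4}. Our $\gamma_\lambda$ and $\gamma_g$ correspond to $-\frac12\gamma^q$ and $-\frac12\gamma^g$ of that reference. To pass from quarks to one Majorana gluino, we set $C_F=C_A=n_f=N_c$. In the quartic invariants, an open fermion line contributes $d_A^{abcd}/N_A$ in place of $d_F^{abcd}/N_F$, and each closed loop contributes $\frac12d_A^{abcd}$ in place of $n_fd_F^{abcd}$. These substitutions give
\begin{align}
\beta&=-3a^2-6a^3-19a^4-\frac{752}{9}a^5+\ldots\,,\label{beta}\\
\gamma_\lambda-\gamma_g&=2a^2+\Bigl(\frac{47}{3}-8\zeta_2\Bigr)a^3
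+\Bigl(\frac{506}{9}-\frac{340}{3}\zeta_2+\frac{264}{5}\zeta_2^2\Bigr)a^4+\ldots\,.
\label{gammadiff}
\end{align}
All odd zeta values, all terms of weight greater than four, and the quartic Casimir terms cancel in the difference~(\ref{gammadiff}). Related supersymmetric cancellations are familiar for splitting functions~\cite{Splitting}. Dividing the two series, we have
\begin{equation}
\frac{d\ln z^2}{da}=\frac23+\Bigl(\frac{35}{9}-\frac83\zeta_2\Bigr)a
+\Bigl(\frac{182}{27}-\frac{292}{9}\zeta_2+\frac{88}{5}\zeta_2^2\Bigr)a^2+\ldots\,,
\end{equation}
which integrates to eq.~(\ref{zresult}). Together with eq.~(\ref{Main}), this fixes the relations between gluon and gluino remainders explicitly through three loops, for any $n$.

\subsection{Form factor test}
\label{TestSubsection}

The argument of section~\ref{AllLoopSection} also applies to matrix elements of gauge-invariant local operators, which factorize in the same way~\cite{CFKM}. Let $O$ be the renormalized operator $\Tr\lambda\lambda$, and let $O'$ be its second supersymmetry variation. The Ward identities relate the $\lambda^+\lambda^+$ matrix element of $O$ to the $g^+g^+$ matrix element of $O'$. They also make the $g^-g^-$ matrix element of $O'$ vanish.

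At $K=0$, and up to the equations of motion, $O'$ is a multiple of $\Tr F_{\mu\nu}F^{\mu\nu}$ plus a parity-odd operator. The two parts cancel for $g^-g^-$, and hence contribute equally for $g^+g^+$. Let $C_\lambda$ and $C_g$ be the finite remainders of the form factors of $\Tr\bar\lambda\lambda$ and $\Tr F_{\mu\nu}F^{\mu\nu}$, normalized to one at tree level. It follows that
\begin{equation}
z^2(a)\,C_\lambda(q^2/\mu^2,a)=c(a)\,C_g(q^2/\mu^2,a)\,,
\label{FF}
\end{equation}
where $c$ is independent of the momentum $q$ carried by the operator.

The renormalization group fixes $c$. The infrared part of the $\mu$ dependence cancels in $z^2C_\lambda/C_g$, by eq.~(\ref{zformula}). The operators $m_\lambda\Tr\bar\lambda\lambda$ and $(\beta/a)\Tr F_{\mu\nu}F^{\mu\nu}$ are independent of $\mu$, where the running gluino mass obeys $d\ln m_\lambda/d\ln\mu^2=-\gamma_m$. Thus $c\propto\beta/(a\,m_\lambda)$, or
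\begin{equation}
\ln c=\ln\Bigl(-\frac{\beta}{3a^2}\Bigr)+\int_0^ada'\,\Bigl[\frac{\gamma_m(a')}{\beta(a')}+\frac1{a'}\Bigr]\,.
\label{cformula}
\end{equation}
The four-loop mass anomalous dimension~\cite{Mass4} becomes
\begin{equation}
\gamma_m=3a+16a^2+\frac{310}{3}a^3+\frac{2228}{3}a^4+\ldots\,.
\end{equation}
With eq.~(\ref{beta}), this gives
\begin{align}
\ln c&=\Bigl(2a+\frac{13}{3}a^2+\frac{482}{27}a^3\Bigr)
-\Bigl(\frac{10}{3}a+\frac{193}{18}a^2+\frac{4204}{81}a^3\Bigr)+\ldots\nonumber\\
&=-\frac43a-\frac{115}{18}a^2-\frac{2758}{81}a^3+\ldots\,.
\label{lnc}
\end{align}

The remainders $C_g$ and $C_\lambda$ are the supersymmetric limits of the $Hgg$ and $Hb\bar b$ matching coefficients of QCD~\cite{FF3,Hbb4}. At $\mu^2=-q^2$, the substitutions above give
\begin{align}
C_g&=1+\zeta_2\,a+\Bigl(\frac{244}{27}+\frac{19}{2}\zeta_2-13\zeta_3+\frac12\zeta_2^2\Bigr)a^2+\ldots\,,\\
C_\lambda-C_g&=-2a-\Bigl(\frac{19}{3}+\frac23\zeta_2\Bigr)a^2
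-\Bigl(\frac{1054}{27}+\frac{464}{27}\zeta_2-26\zeta_3+\frac{83}{15}\zeta_2^2\Bigr)a^3+\ldots\,,
\end{align}
and therefore
\begin{equation}
\ln\frac{C_\lambda}{C_g}=-2a-\Bigl(\frac{25}{3}-\frac43\zeta_2\Bigr)a^2
-\Bigl(\frac{980}{27}-\frac{292}{27}\zeta_2+\frac{88}{15}\zeta_2^2\Bigr)a^3+\ldots\,.
\label{lnratio}
\end{equation}
According to eq.~(\ref{FF}), $\ln z^2$ is eq.~(\ref{lnc}) minus eq.~(\ref{lnratio}). This difference reproduces eq.~(\ref{zresult}) term by term.

The first determination of $z$ used the four-loop collinear anomalous dimensions. The second used three-loop finite parts and ultraviolet anomalous dimensions. Their agreement is equivalent to the absence of $\ln(-q^2)$ from $C_\lambda/C_g$ through four loops, which is what the Ward identity~(\ref{FF}) requires.

\section{Conclusions}

We have shown that the finite remainders of pure $N=1$ super-Yang-Mills theory satisfy the supersymmetry Ward identities at all loop orders and multiplicities, in both the FDH and HV schemes. The only trace of the regulator is a factor $z$ for each external gluino. This factor is given to all orders by eq.~(\ref{zformula}), and through three loops by eq.~(\ref{zresult}). The unsubtracted FDH amplitudes violate the identities from three loops on, as eq.~(\ref{AllPole}) shows.

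Supersymmetric checks of multi-loop QCD amplitudes can therefore be made directly in the HV scheme. One subtracts the infrared poles, converts the color factors and includes $z$. No calculation with $\e$-scalars is needed.

Two calculations remain to be done. We have not determined the three-loop value of $z$ in the $\DRbar$-type subtraction of section~\ref{OtherSubsection}, so we do not know whether it is still equal to one there. Also, the form factors are known at four loops~\cite{Hbb4}, and $\beta$ and $\gamma_m$ at five~\cite{Five}. Equations~(\ref{FF}) and (\ref{cformula}) therefore fix $z$ at four loops, and eq.~(\ref{zformula}) then fixes $\gamma_\lambda-\gamma_g$ at five. Evaluating these terms would provide a constraint on future five-loop form factor calculations in QCD.

\end{document}
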